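\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\theoremstyle{plain}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[subsubsection]{Remark}
\newcommand{\teq}{\addtocounter{subsubsection}{1}\tag{\thesubsubsection}}

\DeclareMathOperator{\Hur}{Hur}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tA}{\widetilde{\mathcal{A}}}
\newcommand{\tB}{\widetilde{\mathcal{B}}}
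\newcommand{\bP}{\mathbf{P}}
\newcommand{\Q}{\mathbb{Q}}

\title[Secondary stability for Hurwitz spaces]{Secondary homological stability for Hurwitz spaces of triple covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Using Koszul duality, we prove two forms of secondary homological stability for the Hurwitz spaces $\Hur_n$ of simply branched triple covers of the affine line. First, over a field of characteristic $\ell\geq 5$, the relative homology of the stabilization map, which begins on a line of slope $1/3$, carries a secondary stabilization map that is an isomorphism below a line of slope $1/2$. Second, the rational Betti numbers are eventually periodic along every line of slope $1/3$: the number $b_{i+2t}(\Hur_{n+6t})$ does not depend on $t\gg 0$. We also locate the first unstable rational classes. These appear to be the first instances of secondary stability for Hurwitz spaces, and their slope is the one suggested by the secondary term in the count of cubic fields.
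\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Let $\Hur_n$ be the space of degree $3$ covers of $\mathbb{C}$, not necessarily connected, which are simply branched over $n$ points and whose sheets are labeled near infinity. Ellenberg--Venkatesh--Westerland~\cite{EVW} proved that the rational homology of these spaces stabilizes in a linear range, and Landesman--Levy~\cite{LL} computed the stable homology, which vanishes in degrees at least $2$. Through the trace formula, the stable homology accounts for the main term in the count of cubic extensions of $\mathbb{F}_q(t)$ with squarefree discriminant.

Counts of cubic fields also have a second term. Over $\Q$, the number of cubic fields of absolute discriminant at most $D$ is $c_1D+c_2D^{5/6}+o(D^{5/6})$. This was conjectured by Roberts~\cite{Rob} and proved in~\cite{BST,TT}; see~\cite{Zhao} for function fields. For $D=q^n$, a cohomology class of $\Hur_n$ whose degree and Frobenius weight are both about $n/3$ would contribute a term of size $q^{5n/6}$. One thus expects a periodic pattern of unstable classes along lines of slope $1/3$. In other words, one expects \emph{secondary homological stability} in the sense of Galatius--Kupers--Randal-Williams~\cite{GKRW}.

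Such a statement has not been available for any family of Hurwitz spaces. Indeed, the recent paper~\cite{Ma} sets up a framework that allows stabilization by classes of positive degree, and records that secondary stability is not known in any case. This leaves the following questions.
\begin{enumerate}[label=(\roman*)]
\item Does the failure of stability for $\Hur_n$ itself stabilize, and in what range?
\item Is the resulting pattern nonzero, and where does it begin?
\item Is it visible in the rational Betti numbers of $\Hur_n$?
\end{enumerate}

\subsection{A sample theorem}
The answer that is easiest to state concerns the rational Betti numbers $b_i$.

\begin{thm}\label{thm:sample}
For all integers $n$ and $i$, the number $b_{i+2t}(\Hur_{n+6t})$ is independent of $t$ for $t\gg 0$. Moreover, if $i\geq 2$, then $b_i(\Hur_n)=0$ for $n>3i+5$, whereas
\[
b_i(\Hur_{3i+5})=\begin{cases}1,& i\text{ odd},\\ 0,& i\text{ even}.\end{cases}
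\]
\end{thm}

Ordinary stability describes the homology along horizontal lines in the $(n,i)$-plane. Theorem~\ref{thm:sample} describes it along lines of slope $1/3$, in the region where ordinary stability fails.

\subsection{The goal of this paper}
We answer the three questions by a method close in spirit to the one that Ho~\cite{Ho} developed for higher representation stability of configuration spaces.

\subsubsection{Deleting generators}
Ho's method is to pass to the Koszul dual of the algebra formed by all the spaces together. On that side, taking the derived quotient by a stabilization operator deletes a generator. A stability range is then read off from the cone spanned by the bidegrees of the remaining generators, and repeating the procedure gives higher stability.

For Hurwitz spaces the Koszul dual is a quantum shuffle algebra $\cA$. It contains a $12$-dimensional subalgebra $\cB$, and everything left after deleting $\cB$ has slope at least $1/2$. The cohomology of $\cB$ is finite and free over a polynomial ring on two classes: the stabilization class $U$ in bidegree $(n,i)=(2,0)$, and a class $X$ in bidegree $(6,2)$. These are the candidates for the primary and secondary operators.

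\subsubsection{Differential operators}
In~\cite{Ho}, each operator comes from a morphism of coLie coalgebras, so it acts on the chain level. Here, $X$ is only a class over $\cB$, and we cannot assume that it extends to $\cA$. We construct instead a small complex, free over a polynomial ring in $X$, whose differential is a \emph{differential operator} in $X$. In characteristic $\ell$, a suitable $\ell$-power of $X$ then gives a secondary stabilization map. In characteristic $0$, the matrices of the differential vary polynomially along lines of slope $1/3$, so their ranks are eventually constant.

\subsubsection{Limitations}
In characteristic $0$, we prove periodicity of Betti numbers but construct no map inducing it, and we have no effective bound for where it starts on a general line. In characteristic $\ell$, we obtain a map and a linear range, but we do not determine which power of $\ell$ gives the period. We do not study Frobenius eigenvalues, so we make no claim about point counts.

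\subsection{Relation to other work}
\subsubsection{Relation to work on Hurwitz spaces}
The description of braid group homology by quantum shuffle algebras is due to Ellenberg--Tran--Westerland~\cite{ETW}. Kapranov--Schechtman~\cite{KS} gave the Nichols subalgebra $\cB$ a geometric meaning, and Chang~\cite{Chang} related its cohomology to compactified Hurwitz spaces of low degree. The cohomology of $\cB$ was computed by \c{S}tefan--Vay~\cite{SV} and Herscovich~\cite{Her}, and their result is an essential input here.

Optimal ranges for primary stability are the subject of~\cite{Ma}, and Zheng~\cite{Zheng} computed the stable cohomology of the moduli space of trigonal curves. We claim no priority for the slope of primary stability. Our contribution is the periodicity beyond it.

\subsubsection{Relation to Randal-Williams~\cite{RW}}
Formulating higher stability through self-maps of iterated mapping cones goes back to~\cite{GKRW}. In~\cite{RW}, such self-maps are shown to exist abstractly for a class of graded $E_2$-algebras in positive characteristic. Removing obstructions by taking $\ell$-th powers is a device familiar from there and from Hopkins--Smith~\cite{HS}. For Hurwitz spaces, we identify the self-map and its range and show that it acts on nonzero groups. The differential operator model also gives a result in characteristic $0$, where that device is unavailable.

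\subsection{An outline of the results}
Let $U\in \Ho_0(\Hur_2)$ be the sum of the three components on which the two local monodromies agree. We write $\Ho_i(\Hur_n,\Hur_{n-2};\Lambda)$ for the homology of the mapping cone of multiplication by $U$. We first determine where these groups begin.

\begin{thm}[Theorem~\ref{thm:edge}]
Let $\Lambda$ be a field of characteristic not $2$ or $3$. Then $\Ho_i(\Hur_n,\Hur_{n-2};\Lambda)=0$ for $n>3i+4$. For $n=3i+4$ and $i\geq 0$, this group has dimension $1$ if $i$ is even and vanishes if $i$ is odd.
\end{thm}

The main result says that these groups are periodic in a much larger range.

\begin{thm}[Theorem~\ref{thm:modl}]
Let $\Lambda$ be a field of characteristic $\ell\geq 5$. There are a power $k$ of $\ell$ and maps
\[
\varphi\colon \Ho_i(\Hur_n,\Hur_{n-2};\Lambda)\to \Ho_{i+2k}(\Hur_{n+6k},\Hur_{n+6k-2};\Lambda),
\]
induced by a self-map of the mapping cone as a module over the algebra of chains, which are surjective for $n>2i+2$ and bijective for $n>2i+4$.
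\end{thm}

In characteristic $0$, the period is $(6,2)$. The limiting Betti numbers are also lower bounds throughout a range of slope $1/2$.

\begin{thm}[Theorem~\ref{thm:rational}]
If $i\geq 2$ and $n\geq 2i+6$, then the sequence $b_{i+2t}(\Hur_{n+6t})$, $t\geq 0$, is equal to its minimum for all but finitely many $t$.
\end{thm}

\subsection{An outline of the paper}
We collect the results that we quote in~\S\ref{sec:prelim}. In~\S\ref{sec:cells}, we delete $\cB$ from $\cA$ and estimate the support of what remains. The differential operator model is built in~\S\ref{sec:model} and applied to Hurwitz spaces in~\S\ref{sec:stability}.

\section{Preliminaries}\label{sec:prelim}
This section fixes notation and states the results on Hurwitz spaces and Nichols algebras that we use.

\subsection{Notation and conventions}
Throughout, $\Lambda$ is a field in which $6\neq 0$. Algebras and modules are graded by \emph{weight}, and modules are left modules unless stated otherwise. For complexes $M,N$ of modules over an algebra $A$, let $\Ext_A^{t,n}(M,N)$ consist of the classes of cohomological degree $t$ that lower weight by $n$. We reindex by setting
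\[
[M,N]^A_{n,i}=\Ext_A^{n-i,n}(M,N)=\Hom_{D(A)}(\Sigma^{n,i}M,N).
\]
Thus, raising the weights of $M$ by $w$ and its homological degrees by $s$ gives $\Sigma^{-w,s-w}M$. We call $(n,i)$ the \emph{bidegree} and $3i-n$ the \emph{excess}.

A complex is \emph{finite} if its total dimension is finite. Over a connected graded algebra of finite type, any complex with finite-dimensional total cohomology is equivalent to a finite one: take a minimal free resolution and divide by its part of large weight.

\subsection{Hurwitz spaces}
Let $G=S_3$ and let $c\subset G$ be the set of transpositions. The braid group on $n$ strands acts on $c^n$ by the moves $(\tau,\tau')\mapsto(\tau\tau'\tau^{-1},\tau)$ on adjacent entries. The space $\Hur_n$ is the associated covering of the unordered configuration space $\Conf_n(\mathbb{C})$. Gluing covers side by side makes $\bigoplus_{n,i}\Ho_i(\Hur_n;\Lambda)$ a bigraded ring.

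Let $\Gamma=\bigoplus_n \Ho_0(\Hur_n;\Lambda)$. By Clebsch's theorem, two $n$-tuples that generate $G$ lie in the same orbit if and only if they have the same product. We call the corresponding components \emph{transitive}. The other orbits are the constant tuples. Hence
\[
\dim\Gamma_n=1,3,5,6,6,6,\dots\qquad (n=0,1,2,\dots).
\]
The stabilization class is $U=\sum_{\tau\in c}(\tau,\tau)\in\Gamma_2$.

\begin{lem}\label{lem:U}
The element $U$ is a central nonzerodivisor of $\Gamma$. For $m\geq 1$, the quotient $\Gamma/U^m$ lives in weights $0,\dots,2m+2$, and its part of weight $2m+2$ has dimension $1$.
\end{lem}
\begin{proof}
Each $(\tau,\tau)$ has trivial product, so it is central. Multiplication by $U$ sends a transitive component to $3$ times the transitive component with the same product. For $n\geq 1$, it sends the constant tuple $\tau^n$ to $\tau^{n+2}$ plus a multiple of a transitive component. It is therefore injective, and the rest follows from the values of $\dim \Gamma_n$.
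\end{proof}

\begin{thm}[Landesman--Levy~\cite{LL}]\label{thm:LL}
For each $i$ and all $n\gg i$, the map from any transitive component of $\Hur_n$ to $\Conf_n(\mathbb{C})$ is an isomorphism on $\Ho_i(-;\Q)$.
\end{thm}

The other components are copies of $\Conf_n(\mathbb{C})$, whose rational homology vanishes above degree $1$. Thus $\Ho_i(\Hur_n;\Q)=0$ for $i\geq 2$ and $n\gg i$.

\subsection{Koszul duality}
Let $V$ be the Yetter--Drinfeld module over $G$ with basis $(v_\tau)_{\tau\in c}$, where $v_\tau$ has $G$-degree $\tau$ and $g\cdot v_\tau=\operatorname{sgn}(g)v_{g\tau g^{-1}}$. The \emph{quantum shuffle algebra} $\cA=\bigoplus_{n\geq 0}V^{\otimes n}$ has the braided shuffle product and the deconcatenation coproduct. It is a connected graded Hopf algebra in Yetter--Drinfeld modules. We abbreviate $[-,-]^{\cA}$ to $[-,-]$.

\begin{thm}[Ellenberg--Tran--Westerland~\cite{ETW}]
The Fox--Neuwirth complexes of the spaces $\Hur_n$ are dual to the weight $n$ parts of the bar complex of $\cA$. The resulting isomorphisms
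\[
\Ho_i(\Hur_n;\Lambda)\simeq \Ext^{n-i,n}_{\cA}(\Lambda,\Lambda)=[\Lambda,\Lambda]_{n,i}
\]
identify the gluing product with the Yoneda product.
\end{thm}

We use the dual of the bar complex as our algebra of chains on $\bigsqcup_n\Hur_n$.

\subsubsection{Mapping cones}\label{subsubsec:cones}
For $m\geq 1$, let $Z_m$ be the cone of $U^m\colon\Sigma^{2m,0}\Lambda\to\Lambda$ in $D(\cA)$. We represent it by a finite complex containing $\Lambda$ as a subcomplex. To obtain one, form the cone using a minimal free resolution of the source, and divide by the part of positive weight, which is acyclic.

The complex $\mathrm{RHom}_{\cA}(\Lambda,Z_m)$ is the cone of left multiplication by $U^m$ on the algebra of chains, as a right module. So $[\Lambda,Z_1]_{n,i}=\Ho_i(\Hur_n,\Hur_{n-2};\Lambda)$, and we have exact sequences
\[
\Ho_i(\Hur_{n-2m})\xrightarrow{U^m}\Ho_i(\Hur_n)\to[\Lambda,Z_m]_{n,i}\to \Ho_{i-1}(\Hur_{n-2m})\xrightarrow{U^m}\cdots. \teq\label{eq:les}
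\]

\subsection{The Nichols algebra}
The \emph{Nichols algebra} $\cB\subset\cA$ is the Hopf subalgebra generated by $V$. It is the $12$-dimensional Fomin--Kirillov algebra, with generators $x,y,z$ and relations
\[
x^2=y^2=z^2=xy+yz+zx=yx+zy+xz=0;
\]
see~\cite{MS}, and~\cite{GHV} for arbitrary characteristic. The algebras $\cA$ and $\cB$ have the same generators of weight $1$ and the same quadratic relations among them. Hence restriction identifies $\Gamma=[\Lambda,\Lambda]_{*,0}$ with $[\Lambda,\Lambda]^{\cB}_{*,0}$.

\begin{thm}[\c{S}tefan--Vay~\cite{SV}, Herscovich~\cite{Her}]\label{thm:SV}
The Yoneda algebra $[\Lambda,\Lambda]^{\cB}$ is the polynomial algebra $\Gamma[X]$ on a central class $X\in\Ext^{4,6}_{\cB}(\Lambda,\Lambda)$.
\end{thm}

The class $X$ has bidegree $(6,2)$ and excess $0$.

\begin{lem}\label{lem:invariant}
The class $X$ is $G$-invariant.
\end{lem}
\begin{proof}
It spans its bidegree, so a transposition $g$ acts on it by a sign $\chi$. On $\Gamma_n\subset[\Lambda,\Lambda]^{\cB}$, the element $g$ acts by $(-1)^n$ times its permutation of the components. The number of fixed components is $1$ for $n\leq 2$ and $2$ for $n\geq 3$. Let $h(q)\in\Lambda[q]$ be the graded trace of $g$ on $\cB$. Taking traces on an equivariant minimal resolution of $\Lambda$ gives
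\[
h(q)\cdot\frac{1+q^3}{1-q}\cdot\frac{1}{1-\chi q^6}=1.
\]
Clearing denominators and setting $q=-1$ gives $2(1-\chi)=0$.
\end{proof}

\subsubsection{Bosonizations}\label{subsubsec:boson}
Let $\tA=\cA\#\Lambda G$ and $\tB=\cB\#\Lambda G$. These are ordinary pointed Hopf algebras, with $\Delta(v_\tau)=v_\tau\otimes 1+\tau\otimes v_\tau$. Since $\Delta(\cB)\subset\tB\otimes\cB$, the tensor product $M\otimes N$ of a $\tB$-module $M$ and a $\cB$-module $N$ is a $\cB$-module. On $\tB$-modules, $\tA\otimes_{\tB}(-)=\cA\otimes_{\cB}(-)$. As $|G|$ is invertible, Lemma~\ref{lem:invariant} lets us regard $X$ as a class in $[\Lambda,\Lambda]^{\tB}$.

\section{Deleting the Nichols algebra}\label{sec:cells}
In~\S\ref{subsec:cells}, we build any finite complex of $\cA$-modules out of copies of a single module induced from $\cB$. In~\S\ref{subsec:supports}, we use the bidegrees of these copies to transfer vanishing lines from $\cB$ to $\cA$.

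\subsection{Cells}\label{subsec:cells}
A pointed Hopf algebra is free over any Hopf subalgebra~\cite{Rad}. So $\tA$ is free as a right $\cB$-module. Its direct summand $\cA$ is then projective, and hence free because it is graded and bounded below. Let
\[
C=\cA\otimes_{\cB}\Lambda=\tA\otimes_{\tB}\Lambda,
\]
and let $C^+$ be its part of positive weight. Since $\cA$ and $\cB$ agree in weights $0$ and $1$, the space $C^+$ lives in weights at least $2$. By adjunction, $[C,N]=[\Lambda,N]^{\cB}$ for every complex $N$ of $\cA$-modules. Lemma~\ref{lem:U} and Theorem~\ref{thm:SV} therefore give
\[
[C,Z_m]=(\Gamma/U^m)[X]. \teq\label{eq:CZ}
\]

\begin{prop}\label{prop:cells}
Let $M$ be a finite complex of $\cA$-modules containing $\Lambda$ as a subcomplex. There is a quasi-isomorphism $B\to M$ and an exhaustive filtration $B^{(0)}\subset B^{(1)}\subset\cdots$ of $B$ by subcomplexes, with the following properties.
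\begin{enumerate}[label=(\alph*)]
\item $B^{(0)}=C$, and it maps to $M$ through the projection $C\to\Lambda$.
\item $B^{(j)}/B^{(j-1)}\simeq\Sigma^{-n_j,-i_j}C$ for some $(n_j,i_j)$, where $(n_0,i_0)=(0,0)$.
\item Both $n_j$ and $3i_j-n_j$ tend to infinity with $j$.
\item If $M=\Lambda$, then $2i_j\geq n_j\geq 2$ for all $j>0$.
\end{enumerate}
\end{prop}
\begin{proof}
Put $N_0=M$ and $N_{s+1}=\ker(\cA\otimes_{\cB}N_s\to N_s)$. By freeness, $N_s\simeq (C^+)^{\otimes s}\otimes M$ as bigraded vector spaces. Let $B$ be the total complex of
\[
\cdots\to\cA\otimes_{\cB}N_2\to\cA\otimes_{\cB}N_1\to\cA\otimes_{\cB}N_0.
\]
This sequence resolves $M$ and is finite in each weight, so $B\to M$ is a quasi-isomorphism.

Call a family of finite subcomplexes of $\cB$-modules $N'_s\subset N_s$ \emph{admissible} if almost all of them vanish and $N'_{s+1}\subset\cA\otimes_{\cB}N'_s$ for all $s$. Such a family defines a subcomplex of $B$. Because $\cB$ is finite-dimensional, descending induction on $s$ shows that any finite subset of $\bigoplus_s N_s$ lies in an admissible family. So an increasing sequence of admissible families exhausts $B$. We start this sequence with the family having $N'_0=\Lambda$ and all other terms zero.

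An inclusion $N'\subset N''$ of admissible families can be refined into steps of dimension one. First enlarge $N'_0$ to $N''_0$ along a composition series, then enlarge $N'_1$ to $N''_1$, and so on. Every intermediate family is admissible. Since $\cB$ is connected, each composition factor is a shift of $\Lambda$, and it contributes a shift of $C$. This proves (a) and (b).

For $M=\Lambda$, the cells correspond to a homogeneous basis of $\bigoplus_s(C^+)^{\otimes s}$. An element of weight $w$ in the $s$-th summand gives $(n_j,i_j)=(w,w-s)$, and $w\geq 2s$. This proves (d). There are finitely many cells of each weight, and $3i_j-n_j\geq n_j/2$, so (c) holds as well. For general $M$, the bidegrees form finitely many translates of those for $\Lambda$, and (c) follows.
\end{proof}

\subsection{Supports}\label{subsec:supports}
\subsubsection{Free models}\label{subsubsec:free}
Let $P\to\Lambda$ be the minimal free resolution over $\cB$. Then $\bP=\cA\otimes_{\cB}P$ is a free resolution of $C$. In the setting of Proposition~\ref{prop:cells}, we construct compatible quasi-isomorphisms $Q^{(j)}\to B^{(j)}$ by induction. We take $Q^{(0)}=\bP$, and we let $Q^{(j)}$ be the cone of a chain map from a shift of $\bP$ to $Q^{(j-1)}$ representing the connecting morphism of $B^{(j-1)}\subset B^{(j)}$. Any representative of the homotopy class will do. The union $Q$ is a K-projective resolution of $M$.

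Let $N$ be a finite complex, and put $L=\Hom_{\cA}(\bP,N)=\Hom_{\cB}(P,N)$. The weights of $L$ are bounded below. By Proposition~\ref{prop:cells}(c), only finitely many cells contribute to each weight of $\Hom_{\cA}(Q,N)$, so
\[
\Hom_{\cA}(Q,N)=\bigoplus_{j\geq 0}L\,\kappa_j, \teq\label{eq:twisted}
\]
where $\kappa_j$ is a symbol of bidegree $(n_j,i_j)$. The differential is $d_L+\theta$. Here $\theta$ is given by precomposition with the attaching maps, and it strictly increases $j$.

\begin{cor}\label{cor:transfer}
Let $N$ be a finite complex and $b$ an integer. If $[C,N]_{n,i}=0$ whenever $2i-n<b$, then $[\Lambda,N]_{n,i}=0$ whenever $2i-n<b$.
\end{cor}
\begin{proof}
Take $M=\Lambda$. The filtration of~\eqref{eq:twisted} by $j$ is finite in each weight. The homology of its $j$-th quotient is $[C,N]\kappa_j$, and $2i_j-n_j\geq 0$.
\end{proof}

\section{Differential operators}\label{sec:model}
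We now study how the attaching maps interact with $X$. In~\S\ref{subsec:commutator}, we show that the commutator with $X$ is locally nilpotent on $[C,C]$. We lift this to the chain level in~\S\ref{subsec:chains} and obtain the model in~\S\ref{subsec:model}.

\subsection{The commutator with $X$}\label{subsec:commutator}
Write $\Ind=\tA\otimes_{\tB}(-)$, an exact functor. Let $\xi=\Ind(X)$, which is a self-map of $C$ of bidegree $(6,2)$ in $D(\tA)$, and hence in $D(\cA)$. Its cohomological degree is even, so no signs arise below.

\begin{prop}\label{prop:nilpotent}
Every element of $[C,C]$ is killed by a power of the operator $\ad(f)=\xi f-f\xi$.
\end{prop}
\begin{proof}
The module $C$ is a quotient coalgebra of $\tA$. Its coproduct $\Delta$ and counit $\epsilon$ are $\tA$-linear. For a $\tB$-module $N$, the formula
\[
a\otimes u\mapsto (a_{(1)}\otimes u)\otimes\overline{a_{(2)}}
\]
defines a natural $\tA$-linear map $\Ind N\to \Ind N\otimes C$, which is $\Delta$ when $N=\Lambda$. Naturality in the derived category gives $\Delta\xi=(\xi\otimes\id)\Delta$. Applying $\epsilon\otimes\id$, we get
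\[
\xi=(\epsilon\xi\otimes\id)\circ\Delta .
\]

Now restrict to $\tB$. Since $C$ vanishes in weight $1$, we have a splitting $C=\Lambda\oplus C^+$. Let $\mathrm{pr}$ be the projection to $C^+$. By adjunction, the restriction of $\epsilon\xi$ to the summand $\Lambda$ is $X$. Hence $\epsilon\xi=X\epsilon+Y\circ\mathrm{pr}$ for some $Y\in[C^+,\Lambda]^{\tB}$. In $D(\cB)$, we therefore have
\[
\xi=X\otimes\id_C+\psi,\qquad \psi=(Y\otimes\id)\circ\overline{\Delta},\qquad \overline{\Delta}=(\mathrm{pr}\otimes\id)\circ\Delta.
\]
By~\S\ref{subsubsec:boson}, $X\otimes\id$ is a natural transformation on $D(\cB)$. So $(X\otimes\id_C)f=fX$ for every $f\in[\Lambda,C]^{\cB}$. Under the identification $[C,C]=[\Lambda,C]^{\cB}$, it follows that $\ad(f)=\psi f$.

Let $C\langle w\rangle$ be the $\cB$-submodule of $C$ generated by the elements of weight at most $w$. The map $\overline{\Delta}$ is $\cB$-linear, and $C^+$ lives in weights at least $2$. Hence
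\[
\overline{\Delta}(C\langle w\rangle)\subset C^+\otimes C\langle w-2\rangle .
\]
Consequently, if $f$ factors through $C\langle w\rangle$, then $\psi f$ factors through $C\langle w-2\rangle$. Each term of $P$ is finitely generated, so every $f$ factors through some $C\langle w\rangle$. Since $C\langle w\rangle=0$ for $w<0$, we conclude that $\psi^rf=0$ for $r\gg 0$.
\end{proof}

\subsection{Passing to chains}\label{subsec:chains}
Represent $X$ by a chain map $P\to P$, and write $\xi$ also for the induced chain map $\bP\to\bP$. Multiplication by $X$ is injective on $\Gamma[X]$, and $P$ is minimal. By Nakayama's lemma, $\xi$ is therefore surjective. Choose a homogeneous $\cA$-linear section $\sigma$ of $\xi$, which need not commute with the differential.

Let $\cE$ be the dg-algebra spanned by the homogeneous $\cA$-linear endomorphisms of $\bP$. Its homology is $[C,C]$. The operator $\ad(f)=\xi f-f\xi$ is a derivation of $\cE$ that commutes with the differential. Hence $\cD=\bigcup_r\ker(\ad^r)$ is a dg-subalgebra.

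\begin{lem}\label{lem:D}
The inclusion $\cD\to\cE$ is a quasi-isomorphism.
\end{lem}
\begin{proof}
For $f\in\cE$, the series $f'=\sum_{r\geq 0}\sigma^{r+1}f\xi^r$ is finite on each element of $\bP$, since $\xi$ lowers homological degree. It satisfies $\ad(f')=f$. Thus $\ad$ is surjective, and we obtain an exact sequence of complexes
\[
0\to\cD\to\cE\to\operatorname{colim}\bigl(\cE\xrightarrow{\ad}\cE\xrightarrow{\ad}\cdots\bigr)\to 0.
\]
The last term is acyclic by Proposition~\ref{prop:nilpotent}.
\end{proof}

\subsection{The model}\label{subsec:model}
\begin{defn}
Let $f$ be a $\Lambda$-linear map between $\Lambda[X]$-modules. Put $f^{[0]}=f$ and $f^{[r+1]}=f^{[r]}X-Xf^{[r]}$. We call $f$ a \emph{differential operator} if $f^{[r]}=0$ for $r\gg 0$.
\end{defn}

Finite sums and composites of differential operators are differential operators. For any $f$ and any $a\geq 0$, induction on $a$ gives
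\[
f(X^az)=\sum_{r=0}^a\binom{a}{r}X^{a-r}f^{[r]}(z). \teq\label{eq:leibniz}
\]

\begin{thm}\label{thm:model}
Let $M$ and $(n_j,i_j)$ be as in Proposition~\ref{prop:cells}, and let $m\geq 1$. Then $[M,Z_m]$ is the homology of a complex
\[
\mathcal{K}(M,m)=\bigoplus_{j\geq 0}(\Gamma/U^m)[X]\,\kappa_j
\]
whose differential $\delta$ has bidegree $(0,-1)$ and satisfies the following.
\begin{enumerate}[label=(\alph*)]
\item The component of $\delta$ from the $j$-th to the $j'$-th summand vanishes unless $j'>j$.
\item For each $z\in\mathcal{K}(M,m)$, we have $\delta^{[r]}(z)=0$ for $r\gg 0$.
\item The coefficient of $\kappa_0$ in a cycle is the image of its class under the map $[M,Z_m]\to[C,Z_m]$ induced by $C\to\Lambda\subset M$.
\end{enumerate}
\end{thm}
\begin{proof}
We first choose the attaching maps of~\S\ref{subsubsec:free} so that all their matrix entries lie in $\cD$. Suppose that this has been done for $Q^{(j-1)}$. The complex $\Hom_{\cA}(\bP,Q^{(j-1)})$ has a finite filtration whose quotients are shifts of $\cE$. The maps with entries in $\cD$ form a subcomplex, with an induced filtration whose quotients are the same shifts of $\cD$. By Lemma~\ref{lem:D}, its inclusion is a quasi-isomorphism. So the next attaching map can be chosen in this subcomplex.

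Take $N=Z_m$ in~\eqref{eq:twisted}, and let $X$ act on $L$ by precomposition with $\xi$. By our choice, each matrix entry of $\theta$ is a differential operator on $L$.

Since $\xi$ is surjective, $X$ acts injectively on $L$. The weights of $L$ are bounded below, so $L$ and all its graded submodules are free over $\Lambda[X]$. Its homology~\eqref{eq:CZ} is also free. Hence $L$ is the direct sum of its homology and a contractible complex, $\Lambda[X]$-linearly. Let $\iota$, $p$ and $h$ be the corresponding inclusion, projection and homotopy.

The perturbation $\theta$ increases $j$, and only finitely many $j$ occur in each weight. We may therefore apply the homological perturbation lemma~\cite{Cra}. It shows that~\eqref{eq:twisted} is homotopy equivalent to $\mathcal{K}(M,m)$ with differential
\[
\delta=\sum_{r\geq 0}p\,\theta(h\theta)^r\iota,
\]
via the map $\sum_{r\geq 0}(h\theta)^r\iota$, for the appropriate sign of $h$. These formulas prove (a) and (c).

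Each component of $\delta$ is a finite sum of composites of entries of $\theta$ and $\Lambda[X]$-linear maps. It is thus a differential operator. Let $z$ be homogeneous of excess $e$. Then every $\delta^{[r]}(z)$ has excess $e-3$, because $X$ has excess $0$. By Proposition~\ref{prop:cells}(c) and the finite-dimensionality of $\Gamma/U^m$, only finitely many summands contain nonzero elements of that excess. So only finitely many components of $\delta$ are involved, and (b) follows.
\end{proof}

\section{Secondary stability for Hurwitz spaces}\label{sec:stability}
We locate the edge of the unstable homology in~\S\ref{subsec:edge}. We then treat positive characteristic in~\S\ref{subsec:modl} and characteristic $0$ in~\S\ref{subsec:rational}.

\subsection{The edge of the unstable homology}\label{subsec:edge}
\begin{thm}\label{thm:edge}
Let $m\geq 1$. Then $[\Lambda,Z_m]_{n,i}=0$ for $n>3i+2m+2$. For $n=3i+2m+2$ and $i\geq 0$, this group has dimension $1$ if $i$ is even and vanishes if $i$ is odd.
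\end{thm}
\begin{proof}
Consider $\mathcal{K}(\Lambda,m)$. By Lemma~\ref{lem:U}, the excess on $\Gamma/U^m$ is at least $-2m-2$. Equality holds only on a line, spanned by an element $\omega$ of bidegree $(2m+2,0)$. The class $X$ has excess $0$, and $\kappa_j$ has positive excess for $j>0$ by Proposition~\ref{prop:cells}(d).

So the complex vanishes in excess less than $-2m-2$, and its part of excess $-2m-2$ has the basis $\omega X^a\kappa_0$, $a\geq 0$. These elements are cycles, because $\delta$ lowers excess. No nonzero combination of them is a boundary, by Theorem~\ref{thm:model}(a). Finally, $\omega X^a\kappa_0$ has homological degree $2a$.
\end{proof}

\begin{cor}\label{cor:edge}
Let $i\geq 2$. Then $b_i(\Hur_n)=0$ for $n>3i+5$. For all $n$ and all $m\geq 1$ with $2m\geq 3i-n+9$, we have
\[
\Ho_i(\Hur_n;\Q)\simeq[\Q,Z_m]_{n+2m,\,i+1}. \teq\label{eq:shift}
\]
In particular, $b_i(\Hur_{3i+5})$ is $1$ for odd $i$ and $0$ for even $i$.
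\end{cor}
\begin{proof}
Let $n>3i+5$. Then $[\Q,Z_1]_{n+2,i+1}=0$ by Theorem~\ref{thm:edge}, so $U$ is injective on $\Ho_i(\Hur_n;\Q)$ by~\eqref{eq:les}. Iterating, this group embeds in $\Ho_i(\Hur_{n'};\Q)$ for arbitrarily large $n'$. It therefore vanishes by Theorem~\ref{thm:LL}.

If $2m\geq 3i-n+9$, then $\Ho_i(\Hur_{n+2m};\Q)$ and $\Ho_{i+1}(\Hur_{n+2m};\Q)$ both vanish by the first part. So~\eqref{eq:les} gives~\eqref{eq:shift}. For $n=3i+5$, the right side of~\eqref{eq:shift} lies on the line described in Theorem~\ref{thm:edge}, in homological degree $i+1$.
\end{proof}

\subsection{Secondary stability: positive characteristic}\label{subsec:modl}
\begin{thm}\label{thm:modl}
Let $\Lambda$ have characteristic $\ell\geq 5$, and let $m\geq 1$. There are a power $k$ of $\ell$ and a morphism $\varphi\colon\Sigma^{6k,2k}Z_m\to Z_m$ in $D(\cA)$ such that
\[
\varphi_*\colon[\Lambda,Z_m]_{n,i}\to[\Lambda,Z_m]_{n+6k,\,i+2k}
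\]
is surjective for $n>2i+2m$ and bijective for $n>2i+2m+2$.
\end{thm}
\begin{proof}
Apply Theorem~\ref{thm:model} with $M=Z_m$. Let $z\in\mathcal{K}(Z_m,m)$ be a homogeneous cycle representing the identity of $Z_m$. By part (c), its coefficient of $\kappa_0$ is $1$. By part (b), we can choose a power $k$ of $\ell$ with $\delta^{[k]}(z)=0$. We have $\delta(z)=0$, and $\binom{k}{r}=0$ in $\Lambda$ for $0<r<k$. So~\eqref{eq:leibniz} gives $\delta(X^kz)=0$.

Let $\varphi$ be the morphism represented by $X^kz$. By part (c), composition with $\varphi$ sends $1\in[C,Z_m]=(\Gamma/U^m)[X]$ to $X^k$. This composition is linear for the right action of $\Gamma[X]$, so it is multiplication by $X^k$. If $N$ is a finite complex representing the cone of $\varphi$, then
\[
[C,N]=(\Gamma/U^m)[X]/X^k.
\]

The quantity $2i-n$ is at least $-2m-2$ on $\Gamma/U^m$, and it equals $-2$ on $X$. So $[C,N]_{n,i}=0$ for $2i-n<-2m-2k$. By Corollary~\ref{cor:transfer}, the same holds for $[\Lambda,N]_{n,i}$.

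The cokernel of $\varphi_*$ embeds in $[\Lambda,N]_{n+6k,\,i+2k}$, which vanishes for $n>2i+2m$. The kernel of $\varphi_*$ is a quotient of $[\Lambda,N]_{n+6k,\,i+2k+1}$, which vanishes for $n>2i+2m+2$.
\end{proof}

By~\S\ref{subsubsec:cones}, the case $m=1$ is the statement in the introduction. The classes of Theorem~\ref{thm:edge} with $i>0$ lie in the bijective range, so the secondary stable homology is nonzero.

\subsection{Secondary stability: characteristic zero}\label{subsec:rational}
\begin{prop}\label{prop:polynomial}
Let $\Lambda$ have characteristic $0$, let $m\geq 1$, and suppose that $n\geq 2i+2m+4$. Then the sequence $\dim[\Lambda,Z_m]_{n+6t,\,i+2t}$, $t\geq 0$, is equal to its minimum for all but finitely many $t$.
\end{prop}
\begin{proof}
Multiplying a homogeneous basis of $\Gamma/U^m$ by the $\kappa_j$ gives a basis $\{y\}$ of $\mathcal{K}=\mathcal{K}(\Lambda,m)$ over $\Lambda[X]$. Let $(n_y,i_y)$ be the bidegree of $y$. There are finitely many $y$ of each excess, and $2i_y-n_y\geq -2m-2$.

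Consider a bidegree $(n',i')$ of excess $e$ with $2i'-n'\leq -2m-2$. Every $y$ of excess $e$ satisfies
\[
i_y=e-(2i_y-n_y)\leq e+2m+2\leq i'.
\]
Hence $\mathcal{K}_{n',i'}$ has the basis $X^{(i'-i_y)/2}y$, where $y$ runs over \emph{all} basis elements of excess $e$ with $i_y\equiv i'\pmod 2$. This finite index set does not change when $(6t,2t)$ is added to $(n',i')$, for $t\geq 0$.

By the hypothesis on $n$, this applies to the three terms of
\[
\mathcal{K}_{n+6t,\,i+2t+1}\xrightarrow{\ \delta\ }\mathcal{K}_{n+6t,\,i+2t}\xrightarrow{\ \delta\ }\mathcal{K}_{n+6t,\,i+2t-1}.
\]
The two maps are thus given by matrices whose sizes do not depend on $t$.

By~\eqref{eq:leibniz}, the entry indexed by $y$ and $y'$ is $\sum_r\lambda_r\binom{a+t}{r}$. Here $a\geq 0$ is the exponent of $X$ in front of $y$ when $t=0$, and $\lambda_r$ is the coefficient in $\delta^{[r]}(y)$ of the unique monomial $X^by'$ of the correct bidegree, or zero if there is no such monomial. By Theorem~\ref{thm:model}(b), only finitely many $\lambda_r$ are nonzero. So the entries are polynomials in $t$.

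The rank of a polynomial matrix is at most its generic rank, with equality at all but finitely many values of $t$. Distinct integers $t$ remain distinct in $\Lambda$, and the claim follows.
\end{proof}

\begin{thm}\label{thm:rational}
If $i\geq 2$ and $n\geq 2i+6$, then the sequence $b_{i+2t}(\Hur_{n+6t})$, $t\geq 0$, is equal to its minimum for all but finitely many $t$.
\end{thm}
\begin{proof}
The excess of $(n+6t,i+2t)$ does not depend on $t$. So for a single sufficiently large $m$, the isomorphism~\eqref{eq:shift} gives
\[
b_{i+2t}(\Hur_{n+6t})=\dim[\Q,Z_m]_{n+2m+6t,\,i+1+2t}\qquad\text{for all }t\geq 0.
\]
Since $n+2m\geq 2(i+1)+2m+4$, Proposition~\ref{prop:polynomial} applies.
\end{proof}

For arbitrary $(n,i)$, the pair $(n+6t,i+2t)$ satisfies the hypotheses of Theorem~\ref{thm:rational} once $t$ is large. Together with Corollary~\ref{cor:edge}, this proves Theorem~\ref{thm:sample}.

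\begin{rmk}
The proofs of Proposition~\ref{prop:cells} and Corollary~\ref{cor:transfer} apply to any finite group and conjugacy class whose Nichols algebra is finite-dimensional. For such Hurwitz spaces, the main further input needed is a description of the Yoneda algebra comparable to Theorem~\ref{thm:SV}.
\end{rmk}

\end{document}
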